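\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25.4mm]{geometry}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\title{A tight quadratic out-degree bound for disjoint directed cycles of distinct lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that there is a constant $C$ such that, for every $k\in\mathbb N^+$, every digraph of minimum out-degree at least $Ck^2$ contains $k$ vertex-disjoint directed cycles of distinct lengths. This is best possible up to the value of $C$, and it matches the order of the bound for undirected graphs. That some function of $k$ suffices was conjectured by Lichiardopol in 2014 and recently proved by Albrechtsen and Steiner.

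We also prove the quadratic bound for arbitrary positive arc lengths, provided that $k$ is large and the digraph has a feedback vertex set of size at most $2^{k^{1/40}}$. This range is wide enough to absorb the loss in the polynomial Directed Grid Theorem, which we use for the remaining digraphs.
\end{abstract}

\section{Introduction}

This paper asks how large the minimum out-degree of a digraph must be to force $k$ vertex-disjoint directed cycles of distinct lengths. For undirected graphs, Bensmail, Harutyunyan, Le, Li, and Lichiardopol showed that the answer is quadratic.

\begin{theorem}[Bensmail et al.\ \cite{BHLLL}]\label{thm:undirected}
There is a function $f(k)\in\mathcal O(k^2)$ such that minimum degree $f(k)$ forces $k$ vertex-disjoint cycles of distinct lengths in a graph.
\end{theorem}

Let $g(k)$ be the least integer such that every digraph of minimum out-degree at least $g(k)$ has $k$ vertex-disjoint directed cycles of distinct lengths. Lichiardopol \cite{Lich} proved that out-degree $4$ suffices for $k=2$ and conjectured that $g(k)$ exists for all $k$. The conjecture was verified for tournaments, regular digraphs and digraphs of small order in \cite{BHLLL}, and for highly connected digraphs and digraphs of bounded directed treewidth by Steiner \cite{Steiner}. It was settled in 2026.

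\begin{theorem}[Albrechtsen and Steiner \cite{AS}]
The number $g(k)$ exists for every $k\in\mathbb N^+$.
\end{theorem}

Without the condition on lengths, the growth rate is well understood. Thomassen \cite{Tho} proved that large out-degree forces $k$ disjoint directed cycles, Alon \cite{Alon} gave a linear bound, and Bang-Jensen, Wang, and Wang \cite{BWW} recently obtained the asymptotically optimal bound $(2+o(1))k$. The arguments of Thomassen and Alon contract arcs, which changes the lengths of cycles. One cannot simply record the change in arc weights, since the weighted statement is false (see Section~\ref{sec:lower}).

Another natural route is an Erd\H{o}s-P\'osa theorem. Gollin, Gorsky, Hatzel, Hendrey, Huynh, McFarland, Soko{\l}owski, Wiederrecht, and Wollan \cite{Gollin} proved one for cycles of distinct lengths in graphs. They also showed, using a cylindrical grid, that its directed analogue fails. The proof in \cite{AS} instead uses directed tangles and a local form of the Directed Flat Wall Theorem. To our knowledge, no polynomial bound on $g$ has appeared.

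Our main result determines the order of $g$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that, for every $k\in\mathbb N^+$, every digraph of minimum out-degree at least $Ck^2$ contains $k$ vertex-disjoint directed cycles of distinct lengths. Consequently, $g(k)\in\Theta(k^2)$.
\end{theorem}

The proof has two halves. The first is elementary and allows weights. A \emph{feedback vertex set} is a set of vertices meeting every directed cycle.

\begin{theorem}\label{thm:fvs}
There is a constant $C_1$ such that the following holds for all sufficiently large $k$. Let $D$ be a digraph with positive real arc lengths, minimum out-degree at least $C_1k^2$, and a feedback vertex set of size at most $2^{k^{1/40}}$. Then $D$ contains $k$ vertex-disjoint directed cycles of distinct lengths.
\end{theorem}

In the second half we find a cylindrical wall of order $k^9$ that every vertex can reach after the deletion of any $4k$ vertices, and we show that such a wall suffices. The wall comes from the absence of a small feedback vertex set, so we do not pay for its size in out-degree. We pay only for the $4k$ deleted vertices, at most $k$ times.

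The use of a wall controlled by a tangle follows Albrechtsen and Steiner \cite{AS}, and the packing of subdigraphs with many cycle lengths follows Steiner \cite{Steiner}. We use no theorem of those papers. Our one deep input is the polynomial bound for the Directed Grid Theorem, which we take from the recent preprint of Campos, Ibiapina, Lopes, Nogueira, and Sau \cite{CILNS}.

\textbf{Paper Outline.} Section~\ref{sec:rich} collects simple sources of many cycle lengths. We prove Theorem~\ref{thm:fvs} in Section~\ref{sec:fvs} and treat walls in Section~\ref{sec:walls}. In Section~\ref{sec:main} we find the required wall and prove Theorem~\ref{thm:main}. Section~\ref{sec:lower} gives lower bounds, and Section~\ref{sec:ext} discusses extensions.

\section{Digraphs with many cycle lengths}\label{sec:rich}

Digraphs are finite and have no loops or parallel arcs, but they may have cycles of length two. A digraph with a given minimum degree is non-empty. Paths and cycles are directed, \emph{disjoint} means vertex-disjoint, and \emph{strong} means strongly connected. We write $N^-(v)$ for the set of in-neighbours of $v$, and $N^-[v]=N^-(v)\cup\{v\}$. In a \emph{weighted} digraph every arc has a positive real length. Otherwise all arcs have length one.

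Since $g$ is non-decreasing, it suffices to prove Theorem~\ref{thm:main} for large $k$. In Sections~\ref{sec:rich} to~\ref{sec:main} we therefore fix an integer $k$ exceeding a suitable absolute constant.

A digraph is \emph{rich} if it has cycles of at least $k$ different lengths. A \emph{packing} is a family of $k$ disjoint cycles of distinct lengths. Any $k$ disjoint rich subdigraphs contain a packing, which can be chosen greedily. We will often use that if $A_1,\dots,A_s\subseteq\mathbb R$ each have at least two elements, then
\begin{equation}\label{eq:sum}
|A_1+\dots+A_s|\ge s+1.
\end{equation}

The next lemma is the only place where it matters that the arcs have equal lengths.

\begin{lemma}\label{lem:train}
An unweighted digraph has a strong rich subdigraph if
\begin{enumerate}
\item[(i)] it has minimum out-degree at least $k$, or
\item[(ii)] it has a cycle $C$ and a vertex $v$, reachable from $C$, with $k$ out-neighbours on $C$.
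\end{enumerate}
\end{lemma}
\begin{proof}
In (i), let $v$ be the last vertex of a longest path. All its out-neighbours lie on the path, and they close cycles of distinct lengths. In (ii), take a path $P$ from $C$ to $v$ that meets $C$ only in its first vertex $x$, where possibly $x=v$. For each out-neighbour $y$ of $v$ on $C$, follow $vy$, then $C$ from $y$ to $x$, and then $P$. These cycles have distinct lengths. In both cases all the cycles contain $v$, so their union is strong.
\end{proof}

Dense digraphs have small rich subdigraphs, whatever the arc lengths.

\begin{lemma}\label{lem:dense}
Let $0<\alpha\le1$ and $m\ge 10^5\alpha^{-5}k$. Let $H$ be a weighted digraph with at most $m$ vertices whose minimum out-degree or minimum in-degree is at least $\alpha m$. Then $H$ has a rich subdigraph with at most $240\alpha^{-2}k$ vertices.
\end{lemma}
\begin{proof}
By reversing all arcs if necessary, assume that the bound holds for out-degrees. Let $\gamma=\alpha^2/8$. We refine an ordered partition of $V(H)$, starting with a single part. Whenever a part splits into non-empty sets $S,S'$ with fewer than $\gamma|S||S'|$ arcs from $S'$ to $S$, replace it by $S,S'$ in this order. At the end, at most $\gamma m^2/2$ arcs go from a later part to an earlier one.

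Suppose that all parts have fewer than $\alpha m/4$ vertices. Then some final segment of the partition has between $\alpha m/4$ and $\alpha m/2$ vertices. It sends at least $\alpha^2m^2/8$ arcs backwards, a contradiction. So some part $Q$ has $q\ge\alpha m/4$ vertices.

Since $Q$ was not split, every non-empty $S\subseteq Q$ with $|S|\le q/2$ has at least $\gamma q/2$ out-neighbours and at least $\gamma q/2$ in-neighbours in $Q\setminus S$. Let $F\subseteq Q$ with $|F|\le\gamma q/4$. In $H[Q]-F$, out-balls and in-balls grow by at least $\gamma q/4$ vertices per step until they have more than $q/2$ vertices. Hence any vertex of $H[Q]-F$ reaches any other by a path with at most $4/\gamma+2\le5/\gamma$ arcs.

Consider the digraph with vertices $a_i,x_i,y_i$ for $i\in\mathbb Z_k$ and arcs
\[
a_ix_i,\quad a_iy_i,\quad x_iy_i,\quad y_ix_i,\quad x_ia_{i+1},\quad y_ia_{i+1}.
\]
As $30k/\gamma\le\gamma q/4$, we can greedily find a subdivision of it in $H[Q]$ with at most $30k/\gamma=240\alpha^{-2}k$ vertices. In the subdivision, the routes $a_ix_iy_ia_{i+1}$ and $a_iy_ix_ia_{i+1}$ have greater total length than the routes $a_ix_ia_{i+1}$ and $a_iy_ia_{i+1}$. So these four routes do not all have the same length, and the subdivision is rich by \eqref{eq:sum}.
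\end{proof}

\section{Digraphs with a small feedback vertex set}\label{sec:fvs}

All digraphs in this section are weighted. To \emph{contract} an arc $uw$, we delete $u$. For each in-neighbour $v\neq w$ of $u$ such that $vw$ is not yet an arc, we add the arc $vw$ and give it the length of the path $vuw$. A cycle uses at most one arc into $w$, so a packing in the new digraph gives a packing in the old one. A \emph{reduction} of $D$ is a digraph obtained from $D$ by contractions and deletions.

The \emph{victims} of an arc $uw$ are the vertices in $N^-(u)\cap N^-[w]$. Contracting $uw$ lowers the out-degree of each victim by one and leaves all other out-degrees unchanged. Contraction of arcs without victims is the basic tool of \cite{Tho,Alon}. We first use it to bound the number of vertices.

\begin{lemma}\label{lem:kernel}
Let $d\in\mathbb N^+$. If $D$ has minimum out-degree at least $d$ and a feedback vertex set $L$, then $D$ has a reduction with minimum out-degree at least $d$ and at most $(d+1)|L|$ vertices.
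\end{lemma}
\begin{proof}
Delete arcs so that every out-degree is $d$. As long as possible, delete a vertex of in-degree zero, or contract an arc that has no victims and no end in $L$. All out-degrees remain $d$, and the part outside $L$ remains acyclic.

Suppose that, at the end, some $w\notin L$ has no in-neighbour in $L$. Let $u$ be its first in-neighbour in a topological order of the part outside $L$. Then $uw$ has no victims, a contradiction. So every remaining vertex lies in $L$ or is an out-neighbour of a vertex in $L$.
\end{proof}

To go further, we must also contract arcs that have victims. A potential function keeps the damage from accumulating at many vertices. When no affordable contraction remains, a typical in-neighbourhood is dense, as in Mader's argument for undirected minors \cite{Mader}.

\begin{lemma}\label{lem:phase}
There is a constant $\lambda_0\ge4$ such that the following holds whenever $\lambda\ge\lambda_0$, $k\ge\lambda^{31}$, and $d\ge k^2$ is an integer. Let $D$ have minimum out-degree at least $d$, at most $2^\lambda d$ vertices, and no packing. Then $D$ has a reduction with minimum out-degree at least $(1-1/\lambda)d$ and at most $\lambda^{20}d$ vertices.
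\end{lemma}
\begin{proof}
Delete arcs so that every out-degree is $d$, and let $\rho=d/\lambda^3\ge1$. For the current digraph, with $n$ vertices and out-degrees $d^+(v)$, define
\[
\omega(v)=(1+1/\rho)^{\,d-d^+(v)},\qquad \Phi=\sum_v\omega(v),\qquad \mu=\Phi/n .
\]
For a set $S$ of vertices, let $\omega(S)=\sum_{v\in S}\omega(v)$. As long as possible, delete a vertex of in-degree zero, or contract an arc $uw$ with
\begin{equation}\label{eq:cheap}
\omega\bigl(N^-(u)\cap N^-[w]\bigr)\le\rho\,\bigl(\omega(u)+\mu\bigr).
\end{equation}
Such a contraction changes $\Phi$ by $\omega(N^-(u)\cap N^-[w])/\rho-\omega(u)\le\Phi/n$, and it lowers $n$ by one. Hence $n\Phi$ never increases, and $n\Phi\le2^{2\lambda}d^2$ throughout.

Call $v$ \emph{damaged} if $d-d^+(v)\ge d/(2\lambda)$. In that case $\omega(v)\ge2^{\lambda^2/2}$. So at every moment the number $b$ of damaged vertices satisfies $b^22^{\lambda^2/2}\le n\Phi$, which gives
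\[
b\le2^{\lambda-\lambda^2/4}d\le d/(2\lambda).
\]
In particular $n$ never falls to $\lfloor d/2\rfloor$, as then every vertex would be damaged.

Let $D'$ be the final digraph, to which all notation now refers. If $n\le\lambda^{20}d$, then deleting the damaged vertices gives the required reduction. Suppose that $n>\lambda^{20}d$. We show that for every set $Y$ of at most $\lambda^{13}k^2$ vertices, $D'-Y$ has a rich subdigraph on at most $\lambda^{13}k$ vertices. Applying this $k$ times gives a packing, a contradiction.

Choose a vertex $w$ uniformly at random. Every vertex lies in $N^-[w]$ with probability at most $2d/n$. By Markov's inequality, some $w$ satisfies all four of
\[
|N^-[w]|\le10d,\qquad \omega(N^-[w])\le10d\mu,\qquad \omega(w)\le5\mu,\qquad |N^-[w]\cap Y|\le\frac{10d|Y|}{n}\le\frac{10d}{\lambda^7}.
\]
The set $N^-(w)$ is non-empty, and \eqref{eq:cheap} fails for each $u\in N^-(w)$. We use this failure twice. First, it gives $\rho\,\omega(u)<10d\mu$, so $\omega(v)\le10\lambda^3\mu$ for every $v\in N^-[w]$. Second, it gives $\omega(N^-(u)\cap N^-[w])>\rho\mu$. Therefore each $u\in N^-(w)$ has more than $d/(10\lambda^6)$ in-neighbours in $N^-[w]$.

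It follows that $D'[N^-(w)\setminus Y]$ is non-empty and has minimum in-degree at least
\[
\frac{d}{10\lambda^6}-1-\frac{10d}{\lambda^7}\ge\frac{d}{20\lambda^6}.
\]
Since $d\ge\lambda^{31}k$ and $\lambda_0$ is large, Lemma~\ref{lem:dense} applies with $m=10d$ and $\alpha=1/(200\lambda^6)$. It gives a rich subdigraph on at most $\lambda^{13}k$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fvs}]
Let $C_1$ be a large integer, let $d=C_1k^2$, and suppose that $D$ has no packing. Let $\lambda=k^{1/40}+1$, so that $k\ge\lambda^{31}$. By Lemma~\ref{lem:kernel}, we may assume that $D$ has at most $2^\lambda d$ vertices.

Lemma~\ref{lem:phase} gives a reduction with minimum out-degree at least $d_1=\lceil(1-1/\lambda)d\rceil$ and at most $\lambda^{20}d\le2^{\lambda/2}d_1$ vertices, provided $\lambda_0$ is large enough. We can thus apply the lemma again with parameters $\lambda/2,\lambda/4,\dots$, as long as these are at least $\lambda_0$. The relative losses in out-degree sum to at most $2/\lambda_0\le1/2$. We end with a reduction of minimum out-degree at least $d'\ge d/2$ on at most $2^{\lambda_0}d'$ vertices.

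Let $m=2^{\lambda_0}d'$ and $\alpha=2^{-\lambda_0-1}$. For $C_1$ large, we have $m\ge10^5\alpha^{-5}k$ and $240\alpha^{-2}k^2\le d'/2$. So we can apply Lemma~\ref{lem:dense} $k$ times, deleting the rich subdigraph each time. This gives a packing, a contradiction.
\end{proof}

\section{Walls that every vertex can reach}\label{sec:walls}

Digraphs are now unweighted again. A \emph{wall of order $N$} is the union of disjoint cycles $C_1,\dots,C_N$, called \emph{rings}, and disjoint paths $P_1,\dots,P_{2N}$, called \emph{spokes}, with the following properties.
\begin{itemize}
\item Each spoke meets each ring in a non-empty path, and on each ring these paths appear in the cyclic order $P_1,\dots,P_{2N}$.
\item The odd spokes are \emph{descending}: they run from $C_1$ to $C_N$ and meet the rings in order. The even spokes are \emph{ascending}: they run from $C_N$ to $C_1$ and meet the rings in reverse order.
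\end{itemize}
A \emph{rung} is the part of a spoke between two consecutive rings. The vertices of $C_i$ have \emph{depth} $i$, and the internal vertices of rungs between $C_i$ and $C_{i+1}$ have depth $i+1/2$. All rungs between $C_i$ and $C_{i+1}$ lie on one cycle, which zigzags between these two rings. Hence \emph{the vertices of any one depth lie on a single cycle}.

The aim of this section is the following theorem.

\begin{theorem}\label{thm:wall}
Let $D$ have minimum out-degree at least $20k^2$ and contain a wall of order at least $k^9$. Suppose that for every $X\subseteq V(D)$ with $|X|\le4k$, every vertex of $D-X$ has a path in $D-X$ to every ring disjoint from $X$. Then $D$ has a packing.
\end{theorem}

Let $h=5k^3$. A \emph{zone} $Z$ consists of the rings $C_a,\dots,C_b$ and the rungs between them, where $1<a<b<N$ and $b=a+(2k+1)h$. Zones are strong. In each zone we \emph{mark} one vertex on each of the $2k$ rings $C_{a+h},C_{a+2h},\dots,C_{a+2kh}$. The \emph{top entrances} of $Z$ are the vertices that immediately precede $Z$ on the descending spokes. The \emph{bottom entrances} are defined in the same way on the ascending spokes.

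We need two routing lemmas. The first says that one long jump within a zone creates many cycle lengths.

\begin{lemma}\label{lem:jump}
Let $J$ be a path from a marked vertex of a zone $Z$ to a vertex of $Z$, with no internal vertex in $Z$. If the depths of its ends differ by at least $3k+2$, then $Z\cup J$ has a strong rich subdigraph.
\end{lemma}
\begin{proof}
If $J$ ends inside a rung, extend it to the end of that rung. Now $J$ runs from $C_j$ to $C_i$ with $|i-j|\ge3k+1$. By symmetry, assume that $i<j$. Let $P,P'$ be two descending spokes that do not contain the rung used for the extension.

For each $s\in\{i,\dots,j-1\}$, choose the rung of $P$ or of $P'$ between $C_s$ and $C_{s+1}$. Every such choice determines a cycle, consisting of $J$, the chosen rungs, and one subpath of each of $C_i,\dots,C_j$. Fix all choices except those for the $k$ pairs $\{s-1,s\}$ with $s=i+2,i+5,\dots,i+3k-1$.

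These pairs affect disjoint parts of the cycle. For the pair $\{s-1,s\}$, the choices $(P,P')$ and $(P',P)$ together are longer than the choices $(P,P)$ and $(P',P')$ together, by exactly the length of $C_s$. So each pair contributes at least two different lengths. By \eqref{eq:sum}, the union of the resulting cycles is rich. It is strong because they all contain $J$.
\end{proof}

The second lemma turns $k$ paths that leave a zone and return to one end of it into a packing.

\begin{lemma}\label{lem:spiral}
Suppose that there are $k$ disjoint paths from marked vertices of a zone $Z$ to top entrances of $Z$, each with only its first vertex in $Z$. Then $D$ has a packing. The same holds for bottom entrances.
\end{lemma}
\begin{proof}
By symmetry we consider top entrances. Let the paths be $J_1,\dots,J_k$, with first vertices $u_1,\dots,u_k$ in order of increasing depth. The \emph{columns} are the $k$ descending spokes on which the paths end, together with one more descending spoke. There are $n=k+1$ columns, and they are cyclically ordered.

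We extend the paths downwards simultaneously, keeping them on distinct columns. At each ring, one path may move along the ring to the next column if that column is free, while the others go straight on. Using $k$ consecutive rings we can perform a \emph{shift}, in which every path advances by one column: move the paths one at a time, going backwards from a free column.

In stage $i$ we extend $J_i,\dots,J_k$ down to the ring containing $u_i$, and close $J_i$ into a cycle there. At least $h-1$ unused rings lie above that ring when the stage begins.

Consider a block of $nk$ consecutive rings. We can cross it in two ways: \emph{straight}, with no moves, or \emph{winding}, with $n$ shifts. Both leave every path on the column on which it entered. Compare the two ways for each of the $n$ rotations of a given arrangement of the paths, always moving the paths in the same order. Over the $n$ rotations, $J_i$ uses each rung of each column in the block exactly once, in either way. In the winding way, each shift also adds the full length of one ring to the total length of $J_i$. Hence, for some rotation, the two ways give $J_i$ different lengths. We can reach this rotation using the $nk$ rings before the block.

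Do this for $k-1$ successive blocks. Then use $nk$ further rings to bring $J_i$ to the last column that enters the ring of $u_i$ at or before $u_i$. Finally, follow this ring to $u_i$, while the other paths go straight on. The stage uses $(2k-1)nk\le h-1$ rings before that of $u_i$.

The choices between straight and winding are independent. By \eqref{eq:sum}, they give at least $k$ possible lengths for the cycle containing $J_i$. Choose a length different from those of the $i-1$ cycles already closed. After $k$ stages we have a packing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wall}]
Suppose that $D$ has no packing. Fix $40k^4$ disjoint zones. From now on, \emph{zone} means one of these, and we identify a zone with its vertex set.

Let $Z$ be a zone. By Lemma~\ref{lem:spiral} and Menger's theorem, applied to each of the two ends, there is a set $X_Z$ of at most $2k-2$ vertices meeting every path that runs from a marked vertex to an entrance and has only its first vertex in $Z$. Choose a marked vertex $u_Z\notin X_Z$. Let $R_Z$ be the set of vertices outside $Z$ that can be reached from $u_Z$ by a path whose other vertices avoid $Z\cup X_Z$. Then $R_Z$ contains no entrance of $Z$, and all out-neighbours of $R_Z\cup\{u_Z\}$ lie in $R_Z\cup Z\cup X_Z$.

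\medskip\noindent\textbf{Claim 1.} \emph{The digraph $D[Z\cup R_Z]$ has a strong rich subdigraph $Q_Z$.}

Let $R=R_Z\cup\{u_Z\}$. By Lemma~\ref{lem:jump}, we may assume that every out-neighbour of $R$ in $Z$ has depth within $3k+2$ of that of $u_Z$. These out-neighbours are covered by $12k+9$ cycles of $Z$. Every vertex of $R$ is reachable from each of these cycles within $D[Z\cup R_Z]$. So by Lemma~\ref{lem:train}(ii), we may assume that it has fewer than $k$ out-neighbours on each. Then $D[R]$ has minimum out-degree at least $20k^2-(12k+9)k-2k\ge k$, and Lemma~\ref{lem:train}(i) applies.

\medskip\noindent\textbf{Claim 2.} \emph{Every zone that meets $R_Z$ also meets $X_Z$.}

Otherwise $R_Z$ contains a whole zone $Z'\ne Z$, since zones are strong. Some spoke running from $Z'$ towards $Z$ avoids $X_Z$. Following it shows that $R_Z$ contains an entrance of $Z$, a contradiction.

\medskip\noindent\textbf{Claim 3.} \emph{Every vertex $v$ lies in $R_Z$ for at most $8k^2$ zones $Z$.}

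Choose a vertex other than $v$ in each zone. Any set of fewer than $4k$ vertices misses some zone. So by the hypothesis and Menger's theorem, there are $4k$ paths from $v$ to chosen vertices that are disjoint apart from $v$. For each path, record the first $2k$ distinct zones it meets, or all of them if there are fewer. At most $8k^2$ zones are recorded.

Suppose that $v\in R_Z$ and that $Z$ is not recorded. Each vertex of $X_Z$ lies on at most one of the paths and in at most one zone. So one of the paths avoids $X_Z$ and ends in a zone that avoids $X_Z$. Since $|X_Z|<2k$, some zone $Z'$ recorded for this path avoids $X_Z$. The path reaches $Z'$ without meeting $Z$. Thus $Z'$ meets $R_Z$, contrary to Claim 2.

\medskip
Choose a vertex $q_Z$ of $Q_Z$ for each zone $Z$. For $Z'\neq Z$, write $Z\to Z'$ if $X_Z\cup\{q_Z\}$ meets $Z'\cup R_{Z'}$. By Claim 3, the resulting digraph on the zones has maximum out-degree at most $2k(8k^2+1)\le18k^3$. It therefore has an independent set of size at least $40k^4/(36k^3+1)\ge k$.

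Let $Z,Z'$ be distinct zones of this set. As $X_Z$ misses $Z'$, Claim 2 shows that $Q_Z$ misses $Z'$. By independence, $Q_Z$ also misses $X_{Z'}$. If $Q_Z$ met $R_{Z'}$, then, being strong, it would be contained in $R_{Z'}$. This is impossible because $q_Z\notin R_{Z'}$. Hence $Q_Z$ and $Q_{Z'}$ are disjoint. We have found $k$ disjoint rich subdigraphs, a contradiction.
\end{proof}

\section{Disjoint directed cycles with distinct lengths}\label{sec:main}

It remains to find the wall. The Directed Grid Theorem is due to Kawarabayashi and Kreutzer \cite{KK}, and an elementary bound for it was given by Hatzel, Kreutzer, Milani, and Muzi \cite{HKMM}. We need the polynomial version.

\begin{theorem}[see Campos, Ibiapina, Lopes, Nogueira, and Sau \cite{CILNS}]\label{thm:grid}
There is a polynomial $f_{\mathrm{grid}}$ such that every digraph of directed treewidth at least $f_{\mathrm{grid}}(N)$ contains the cylindrical grid of order $N$ as a butterfly minor.
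\end{theorem}

Such a digraph contains a wall of order $N$ in our sense. Indeed, in a butterfly model each vertex of the grid is represented by an in-tree and an out-tree sharing only their root \cite{AKKW}. The ring and the spoke through this root intersect in a path.

We use only one further fact about directed treewidth \cite{JRST}. Let $H$ be a digraph and $T\subseteq V(H)$. If, for every $X$ with $|X|\le s$, some strong component of $H-X$ contains more than half of $T$, then these components form a haven, and $H$ has directed treewidth at least $s$.

Theorem~\ref{thm:grid} does not say where the wall lies. Two more results will let us control its position. The first concerns the \emph{cut-matching game} on a set $T$ of even size $t$. In each round, one player splits $T$ into two equal halves, and the other picks a perfect matching between them.

\begin{theorem}[Khandekar, Rao, and Vazirani \cite{KRV}]\label{thm:krv}
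There is a constant $0<c\le1$ such that the first player can ensure the following within $\mathcal O(\log^2t)$ rounds. For every $S\subseteq T$, at least $c\min\{|S|,|T\setminus S|\}$ matching edges, counted with multiplicity, have exactly one end in $S$.
\end{theorem}

\begin{theorem}[Feldmann and Marx \cite{FM}]\label{thm:fm}
Let $H$ be a digraph that is minimal subject to containing an $x$--$y$ path for each of $m$ given pairs $(x,y)$. Then the underlying undirected graph of $H$ has cutwidth, and hence treewidth, at most $7m$.
\end{theorem}

A \emph{$t$-selection} in a digraph $K$ assigns a strong component $\beta(X)$ of $K-X$ to each $X\subseteq V(K)$ with $|X|\le t$, in such a way that any two of these components intersect. The following is a polynomial statement in the spirit of the tangle-wall theorem of \cite{AS}. The choice of $T$ in its proof is a standard argument (see \cite{Reed}), and the passage to an Eulerian multidigraph follows Chekuri, Ene, and Pilipczuk \cite{CEP}.

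\begin{lemma}\label{lem:local}
There is a constant $c_1\in\mathbb N$ such that the following holds for all sufficiently large $N$ and for $t=2N^{c_1}$. If $\beta$ is a $t$-selection in $K$, then $K$ contains a wall of order at least $N$ such that, for every $X$ with $|X|<N$, every ring disjoint from $X$ lies in $\beta(X)$.
\end{lemma}
\begin{proof}
\emph{A well-linked set.} Choose $T$ with $|T|\le t$ so that $\beta(T)$ is as small as possible. We claim that
\begin{equation}\label{eq:T}
|T\cap\beta(X)|\ge t-|X|\qquad\text{whenever }|X|\le t.
\end{equation}
Otherwise $T'=X\cup(T\cap\beta(X))$ has fewer than $t$ vertices. The component $\beta(T')$ avoids $X$ and meets $\beta(X)$, so it lies in $\beta(X)$. It therefore avoids $T$, and so it lies in $\beta(T)$. Adding a vertex of $\beta(T')$ to $T'$ now contradicts the choice of $T$.

By \eqref{eq:T}, we have $|T|=t$. Moreover, if $T$ is split into halves $A,B$ and $|X|<t/2$, then both halves meet $\beta(X)$. By Menger's theorem, there are $t/2$ disjoint paths from $A$ to $B$, and also $t/2$ disjoint paths from $B$ to $A$.

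\medskip\noindent\emph{An Eulerian multidigraph.} Play the cut-matching game on $T$. In each round take both families of paths, and answer with the matching defined by the first. Let $U$ be the union of all these paths, with arcs counted with multiplicity. At each vertex of $U$ the in-degree equals the out-degree, and it is $\mathcal O(\log^2t)$, hence at most $N$. For $S\subseteq V(U)$, let $\delta(S)$ be the number of arcs of $U$ with exactly one end in $S$. This is twice the number of arcs entering $S$. Theorem~\ref{thm:krv} gives
\begin{equation}\label{eq:exp}
\delta(S)\ge c\min\{|S\cap T|,|T\setminus S|\}.
\end{equation}

\medskip\noindent\emph{A partition into small sets.} Let $f(S)=\delta(S)+|S\cap T|$ and $p=5N^2$. Call $S$ \emph{small} if $f(S)\le p$. Singletons are small, and $f(S)\ge1$ for every non-empty $S$. We also have
\[
f(S\setminus S')+f(S'\setminus S)\le f(S)+f(S').
\]
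Partition $V(U)$ into small sets so that the sum of their $f$-values is minimum. We may assume that each part is connected in the underlying graph, since splitting a part into its components does not change the sum.

We claim that a small set $S$ meets at most $2p$ parts. At most $\delta(S)\le p$ parts meet both $S$ and its complement. Suppose that $S$ contains $p+1$ parts. Among all sets containing these parts, choose $S'$ with $f(S')$ minimum, so that $f(S')\le p$. For every other part $P$ we have $f(S'\setminus P)\ge f(S')$, and hence $f(P\setminus S')\le f(P)$. So $S'$ and the non-empty sets $P\setminus S'$ form a partition into small sets with a smaller sum. This proves the claim.

\medskip\noindent\emph{Thinning the parts.} A vertex of a part $P$ is a \emph{boundary vertex} if it lies in $T$ or is adjacent in $U$ to another part. Each part has at most $p$ boundary vertices. Replace each $U[P]$ by a minimal subdigraph with the same reachability relation on these vertices. Keep one copy of each arc between different parts, and call the resulting subdigraph $H$.

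By Theorem~\ref{thm:fm}, each thinned part has undirected treewidth at most $7p^2$. A small set meets at most $2p$ parts, which have at most $2p^2$ boundary vertices in total. So every small set induces a subgraph of $H$ of undirected treewidth at most $9p^2$.

On the other hand, $H$ has large directed treewidth. Let $X\subseteq V(H)$ with $|X|<ct/(8p)$, and let $X'$ be the union of the parts meeting $X$. Then $f(X')<ct/8$. Suppose that no strong component of $U-X'$ contains more than half of $T$. Then the union $S$ of some initial segment of its strong components, in topological order, satisfies $t/4\le|S\cap T|\le3t/4$. Every arc entering $S$ comes from $X'$, so $\delta(S)<ct/4$, contrary to \eqref{eq:exp}. Thus more than half of $T$ lies in one strong component of $U-X'$, and therefore in one strong component of $H-X$.

So $H$ has directed treewidth $\Omega(t/p)$. If $c_1$ is large enough, Theorem~\ref{thm:grid} gives a wall of order $10p^2$ in $H$.

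\medskip\noindent\emph{The position of the wall.} Let $|X|<N$, and let $W$ be the union of the rings and spokes that avoid $X$. Then $W$ is strong, so it lies in a strong component $S$ of $U-X$. The underlying graph of $W$ has a grid minor of side greater than $9p^2$. Hence $S$ is not small.

The set $S$ is the difference of two initial segments of the strong components of $U-X$, and each of these is entered by at most $N|X|$ arcs. So $\delta(S)\le4N^2$, and consequently $|S\cap T|>N^2>|X|$. By \eqref{eq:T}, $S$ meets $\beta(X)$. It follows that $W\subseteq\beta(X)$.
\end{proof}

We can now prove the upper bound in our main theorem. The lower bound is Observation~\ref{obs:lower}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D_0$ have minimum out-degree at least $(C_1+25)k^2$, and suppose that it has no packing. Then it has no $k$ disjoint rich subdigraphs.

Start with $D=D_0$. Suppose that for some $X$ with $|X|\le4k$, the digraph $D-X$ has a rich strong component $Q$ and a different strong component $S$ with no outgoing arcs. Then set $Q$ aside and replace $D$ by $S$. This lowers the minimum out-degree by at most $4k$. The components set aside are disjoint, so the process stops after fewer than $k$ steps. The final digraph $D$ has minimum out-degree at least $(C_1+21)k^2$ and the following property.
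\begin{itemize}
\item[$(\ast)$] If $|X|\le4k$ and $Q$ is a rich strong component of $D-X$, then every vertex of $D-X$ has a path to $Q$ in $D-X$.
\end{itemize}

Let $N=k^9$ and $t=2N^{c_1}$. Start with $L=\emptyset$. Whenever $D-L$ has a rich strong component $K$ and a set $X\subseteq V(K)$ with $|X|\le2t$ such that $K-X$ does not have exactly one rich strong component, add $X$ to $L$. Say that $K$ is \emph{destroyed} if $K-X$ has no rich strong component, and \emph{split} otherwise.

The destroyed components and the current rich strong components of $D-L$ are pairwise disjoint. Their total number never decreases, and it increases with each split. So there are fewer than $k$ steps of each kind, and at the end $|L|\le4kt$.

Suppose first that $D-L$ has no rich strong component. By Lemma~\ref{lem:train}(i), every non-empty subdigraph of $D-L$ has a vertex of out-degree less than $k$. So the vertices of $D-L$ can be ordered so that each has fewer than $k$ later out-neighbours. Delete the arcs to these out-neighbours. The resulting digraph has minimum out-degree at least $C_1k^2$, and $L$ is a feedback vertex set of it. As $k$ is large, $|L|\le4kt\le2^{k^{1/40}}$. Theorem~\ref{thm:fvs} gives a packing, a contradiction.

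So $D-L$ has a rich strong component $K$. For every $X\subseteq V(K)$ with $|X|\le2t$, let $\beta(X)$ be the unique rich strong component of $K-X$. If $|X|,|X'|\le t$, then both $\beta(X)$ and $\beta(X')$ contain $\beta(X\cup X')$. Hence $\beta$ gives a $t$-selection in $K$. Take a wall as in Lemma~\ref{lem:local}.

Let $X\subseteq V(D)$ with $|X|\le4k$. Every ring disjoint from $X$ lies in $\beta(X\cap V(K))$, and thus in a rich strong component of $D-X$. By $(\ast)$, every vertex of $D-X$ has a path to it in $D-X$. Theorem~\ref{thm:wall} now gives a packing, a contradiction.
\end{proof}

\section{Lower bounds}\label{sec:lower}

A quadratic bound is necessary by the following standard examples, even for digraphs without short cycles.

\begin{observation}\label{obs:lower}
For every $k\ge2$ we have $g(k)\ge(k^2+3k-2)/2$. Moreover, there are digraphs of arbitrarily large directed girth and minimum out-degree $\binom{k+1}{2}-1$ without $k$ disjoint cycles of distinct lengths.
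\end{observation}
\begin{proof}
Any $k$ disjoint cycles of distinct lengths use at least $2+\dots+(k+1)=k(k+3)/2$ vertices. The complete digraph with one vertex fewer proves the first assertion.

For the second, replace each vertex of a long cycle by an independent set of size $\binom{k+1}{2}-1$, and each arc by all arcs from one set to the next. A cycle meets all these sets equally often. So $k$ disjoint cycles of distinct lengths would use at least $1+\dots+k$ vertices of each set.
\end{proof}

Next, some bound on the feedback vertex set is needed in Theorem~\ref{thm:fvs}. The underlying digraph in the following example is well known.

\begin{observation}
For every $d\in\mathbb N^+$, there is a weighted digraph of minimum out-degree $d$ in which all cycles have the same length.
\end{observation}
\begin{proof}
Take the complete $d$-ary tree of height $d$, with arcs of length one directed away from the root. From each leaf, add an arc of length $i+1$ to its ancestor at distance $i$ from the root, for $0\le i<d$.

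Let $a$ be a vertex of a cycle that is closest to the root. From $a$, the cycle descends to a leaf and then moves to an ancestor of that leaf. By the choice of $a$, this ancestor lies on the path just traversed, so it equals $a$. Hence the cycle has length $d+1$.
\end{proof}

\section{On possible extensions}\label{sec:ext}

\paragraph{The constant.} We have not tried to optimise $C$, and our method is unlikely to give its true value. We know of no example better than complete digraphs.

\begin{question}
Is $g(k)=(1/2+o(1))k^2$?
\end{question}

\paragraph{Vertex weights.} Theorem~\ref{thm:main} remains true if the vertices have positive real weights and the length of a cycle is the sum of the weights of its vertices. To see this, give each arc the weight of its tail. The cycles in Lemma~\ref{lem:train} have strictly nested vertex sets, so that lemma still holds. Every other comparison of lengths in the proof is valid for arbitrary positive arc lengths.

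\paragraph{Splitting digraphs.} Alon and Stiebitz asked whether large minimum out-degree forces two disjoint subdigraphs of prescribed minimum out-degree (see \cite{AlonSplit}). If out-degree $\mathcal O(k^2)$ forced $k$ disjoint subdigraphs of minimum out-degree $k$, then Theorem~\ref{thm:main} would follow from Lemma~\ref{lem:train}(i). Our proof does not produce such subdigraphs, because a contracted vertex keeps only one of its outgoing arcs.

\paragraph{Half-integral packings.} Gollin et al.\ \cite{Gollin} conjecture that directed cycles of distinct lengths have a half-integral Erd\H{o}s-P\'osa property. We do not resolve this. The construction of $L$ and Lemma~\ref{lem:local} need no degree assumption, but Claim 1 in the proof of Theorem~\ref{thm:wall} does, and it is this step that would have to be replaced.

\end{document}
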